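\documentclass{amsart}

\usepackage{amssymb,enumitem,tikz,hyperref}
\usetikzlibrary{decorations.pathreplacing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sone}{\mathbb{S}^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title[Piecewise quasiconformal circle maps]{A short proof of the extension theorem for piecewise quasiconformal circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Luo and Ntalampekos on quasiconformal and David extensions of conjugacies between piecewise quasiconformal covering maps of the circle. The proof compares the conjugacy with its piecewise linear interpolant on a countable invariant set. It also shows that the asymptotic conformality hypothesis in the David part of the theorem is unnecessary.
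\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Luo and Ntalampekos \cite[Theorem 4.1]{LN24a} gave conditions under which a conjugacy between two piecewise quasiconformal covering maps of the circle extends to a quasiconformal or David homeomorphism of the disk. The aim of this paper is to give a simpler proof of their theorem, which at the same time removes one of its hypotheses. The statements in this introduction are informal; the complete one is Theorem \ref{theorem:main}.

\subsection{Main extension theorem}
Consider an expansive covering map of $\Sone$ with a Markov partition $\{a_0,\dots,a_r\}$. There are three assumptions, made precise in Section \ref{section:extension}.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item (Endpoint behavior) The arcs next to $a_k$ in the $n$-th pullback of the partition shrink exponentially in $n$ ($a_k$ is \emph{hyperbolic}) or polynomially in $n$ ($a_k$ is \emph{parabolic}), at the same rate on both sides.
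\item (Planar extension) Each branch of the map extends homeomorphically to a planar neighborhood of its open arc, and these neighborhoods have the Markov property.
\item (Quasiconformality) The compositions of the extended branches are uniformly quasiconformal.
\end{enumerate}
Let $f,g$ be two such maps, with partitions $\{a_k\}$ and $\{b_k\}$, and let $h$ be an orientation-preserving conjugacy from $f$ to $g$ with $h(a_k)=b_k$.

\begin{theorem}[QC extension]\label{theorem:qc}
If, for each $k$, the points $a_k$ and $b_k$ are both hyperbolic or both parabolic, then $h$ extends quasiconformally to the disk.
\end{theorem}

\begin{theorem}[David extension]\label{theorem:david}
If $b_k$ is parabolic whenever $a_k$ is parabolic, then $h$ extends to a David homeomorphism of the disk.
\end{theorem}

For piecewise analytic maps these results are due to Lyubich, Merenkov, Mukherjee, and Ntalampekos \cite[Section 4]{LMMN25}. In the present generality they are due to \cite{LN24a}, where Theorem \ref{theorem:david} carries the additional assumption that the iterates of $g$ are asymptotically conformal. See \cite{LN24b,LN26} for applications, and \cite[Section 3]{LMM26} for a version for conformal Markov maps.

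\subsection{Method of proof}
The proofs in \cite{LMMN25,LN24a} estimate the images of two adjacent arcs directly. In \cite{LN24a} this requires a canonical splitting of words, an elevator lemma with two alternatives, length formulas for non-dynamical arcs, and a separate computation for each combination of an alternative with a pair of endpoint types.

We work instead with one countable invariant set $E$, formed by the nearest neighbors of the points $a_k$ in all pullbacks of the partition. Let $\phi$ be the piecewise linear map that agrees with $h$ on $E$. The proof has three steps.
\begin{enumerate}[label=\normalfont(\Alph*)]
\item Iterate an arc until it contains a complementary arc of $E$. This single stopping rule transfers distortion bounds from $\phi$ to $h$, at the cost of a power (Proposition \ref{prop:transfer}). Endpoint types play no role here.
\item Bound the distortion of $\phi$. Its slopes can be read off from assumption (1), so this is a calculus exercise (Lemma \ref{lemma:slope}). Theorem \ref{theorem:qc} follows.
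\item Replace $g$ by its own piecewise linear interpolant. By (A) this is a quasisymmetric change of coordinates, and after it no power is lost in (A) (Lemma \ref{lemma:model}). Theorem \ref{theorem:david} follows.
\end{enumerate}

Several ingredients have earlier sources. The use of an elevator, followed by the criteria of Beurling--Ahlfors and Chen--Chen--He--Zakeri, is the strategy of \cite{LMMN25,LN24a}; the elevator principle itself goes back to Sullivan. Countable Markov partitions were used by Jiang \cite{Jia92} to prove that conjugacies are quasisymmetric. Piecewise linear models for maps with a parabolic point appear in the work of Gaspard and Wang \cite{GW88}. Piecewise M\"obius models are constructed, under further hypotheses, in \cite[Section 5]{LN24a}. No lemma of \cite{LN24a} is used below, and from \cite{LMMN25} we quote only the composition rule in Section \ref{section:david}.

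\section{Preliminaries}

An \emph{arc} is a closed, non-degenerate, proper subarc $I$ of $\Sone$. Its length is $|I|$, so that $\diam I\leq |I|\leq \pi\diam I$. Distances on $\Sone$, and linearity of maps between arcs, refer to arclength. We write $f^n$ for the $n$-th iterate of $f$. The constants implicit in $\lesssim$ and $\simeq$ may depend on the given circle maps and on a parameter $\varepsilon$, but not on arcs or on numbers of iterates.

\subsection{Quasiconformal and quasisymmetric maps}
A homeomorphism $u\colon Y\to Y'$ between arcs has \emph{distortion $(C,p)$}, where $C,p\geq 1$, if
\begin{equation}\label{eq:distortion}
C^{-1}\left(\frac{|J|}{|I|}\right)^{p}\leq \frac{|u(J)|}{|u(I)|}\leq C\left(\frac{|J|}{|I|}\right)^{1/p}
\quad\text{for all arcs } J\subset I\subset Y.
\end{equation}
Its inverse then has distortion $(C^p,p)$. The next statement is standard. In it, and in condition \ref{M3} below, quasiconformal maps may reverse orientation.

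\begin{theorem}[Distortion theorem]\label{theorem:koebe}
Let $V\subset\C$ be an open set containing an arc $X$, and let $K\geq 1$. There exist $C,p\geq1$ such that $u|_X$ has distortion $(C,p)$ for every $K$-quasiconformal embedding $u\colon V\to\C$ with $u(X)\subset\Sone$.
\end{theorem}

\begin{proof}
Take a conformal embedding $\chi\colon\D\to V$ and $s<1$ with $X\subset\chi(B(0,s))$. A $K$-quasiconformal embedding of $\D$ in $\C$ is quasisymmetric on $B(0,s)$, with a distortion function depending only on $K$ and $s$ \cite[Theorem 2.4]{Vai81}. Apply this to $u\circ\chi$. Since $\chi$ is bi-Lipschitz on $B(0,s)$, the map $u|_X$ is $\eta$-quasisymmetric with $\eta$ independent of $u$. Since $X$ is connected, we may take $\eta(t)=C'\max\{t^p,t^{1/p}\}$ \cite[Theorem 11.3]{Hei01}. Now \eqref{eq:distortion} follows from the inequalities \cite[Proposition 10.8]{Hei01}
\[
\frac{1}{2\eta(\diam I/\diam J)}\leq\frac{\diam u(J)}{\diam u(I)}\leq \eta\left(\frac{2\diam J}{\diam I}\right).\qedhere
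\]
\end{proof}

\subsection{David maps}\label{section:david}
An orientation-preserving homeomorphism $H$ of $\D$ is a \emph{David map} if $H\in W^{1,1}_{\mathrm{loc}}(\D)$ and its dilatation $K_H$ satisfies $\int_\D e^{cK_H}<\infty$ for some $c>0$. If $H$ is a David map and $\Psi$ is a quasiconformal homeomorphism of $\D$, then $\Psi\circ H$ is a David map \cite[Proposition 2.5(i)]{LMMN25}.

\subsection{Extensions of circle homeomorphisms}
Put $L(t)=\log(20/t)$, so that $L\geq1$ on $(0,2\pi]$. An orientation-preserving homeomorphism $u$ of $\Sone$ has \emph{order} $\kappa\geq0$ if, for each $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:order}
|u(I)|\lesssim L(|I|)^{\kappa}\,|u(J)|\quad\text{for all arcs $J\subset I$ with $|J|\geq\varepsilon|I|$.}
\end{equation}
Let $\varrho_u(t)$ be the supremum of $|u(J')|/|u(J)|$ over adjacent arcs $J,J'$ of length $t<\pi$. Taking $I=J\cup J'$, we see that order $\kappa$ implies $\varrho_u(t)\lesssim L(t)^\kappa$.

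\begin{theorem}[\cite{BA56}; {\cite[Theorem 3]{CCH96}, \cite[Theorem 3.1]{Zak08}}]\label{theorem:criteria}
If $\varrho_u$ is bounded, then $u$ extends to a homeomorphism of $\overline\D$ that is quasiconformal in $\D$. If $\varrho_u(t)=O(\log(1/t))$ as $t\to0$, then $u$ extends to a homeomorphism of $\overline\D$ that is a David map in $\D$.
\end{theorem}

Thus order $0$ gives a quasiconformal extension, and order $1$ gives a David extension.

\section{Markov partitions and expansive circle maps}

\subsection{Markov maps}
Let $f$ be a covering map of $\Sone$. Let $F=\{a_0,\dots,a_r\}$, $r\geq1$, be a set of points in positive cyclic order, and let $A_k$ be the arc from $a_k$ to $a_{k+1}$, with indices modulo $r+1$. The set $F$ is a \emph{Markov partition} if $f(F)\subset F$ and $f$ is injective on each $\inter A_k$. The sets $F_n=f^{-n}(F)$, $n\geq0$, then increase with $n$. (Our index is one less than that of \cite{LN24a}.) For a second map $g$ we write $G$, $b_k$, $B_k$, $G_n$.

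We call $f$, together with $F$, a \emph{Markov map} if $\bigcup_nF_n$ is dense. This holds if $f$ is \emph{expansive}, meaning that for some $\delta>0$ any two distinct points are more than $\delta$ apart at some time $n\geq0$. Indeed, an expansive covering map is topologically conjugate to $z^d$ or $\bar z^d$ with $d\geq2$ \cite{CR80}. A \emph{conjugacy} between Markov maps will always preserve orientation and send $F$ onto $G$.

\begin{lemma}\label{lemma:conjugacy}
Let $f,g$ be Markov maps with the same orientation. If the bijection $a_k\mapsto b_k$ conjugates $f|_F$ to $g|_G$, then it extends uniquely to a conjugacy from $f$ to $g$.
\end{lemma}

\begin{proof}
Let $h_0$ be any orientation-preserving homeomorphism with $h_0(a_k)=b_k$ for all $k$. The set $f(\inter A_k)$ is determined by $f(a_k)$, $f(a_{k+1})$, and the orientation of $f$, and likewise for $g$. So $h_0(f(\inter A_k))=g(\inter B_k)$, and we can define further such homeomorphisms recursively by
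\[
h_{n+1}=(g|_{\inter B_k})^{-1}\circ h_n\circ f\quad\text{on }\inter A_k .
\]
Then $g\circ h_{n+1}=h_n\circ f$. By induction, $h_n(F_n)=G_n$ and $h_{n+1}=h_n$ on $F_n$. We obtain an order-preserving bijection between the dense sets $\bigcup F_n$ and $\bigcup G_n$, and its continuous extension is a conjugacy. Any conjugacy extending $a_k\mapsto b_k$ is fixed by the recursion, so it agrees with $h_n$ on $F_n$.
\end{proof}

\subsection{Hyperbolic and parabolic points}
Each $a\in F$ has two \emph{sides}, $a^+$ and $a^-$. For a side $\sigma$ of $a$, let $X_n(\sigma)$ and $X_n'(\sigma)$ be the first and second arcs of the partition $F_n$ that one meets on leaving $a$ in the direction $\sigma$. The following definition is that of \cite[Section 3]{LN24a}.

\begin{definition}
The side $\sigma$ is \emph{hyperbolic} if, for some $\lambda=\lambda(\sigma)>1$ and all large $n$,
\[
|X_n(\sigma)|\simeq|X_n'(\sigma)|\simeq\lambda^{-n}.
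\]
It is \emph{parabolic} if, for some $N=N(\sigma)\in\N$ and all large $n$,
\[
|X_n(\sigma)|\simeq n^{-1/N}\quad\text{and}\quad |X_n'(\sigma)|\simeq n^{-1-1/N}.
\]
The point $a$ is \emph{symmetrically hyperbolic} if both sides are hyperbolic with the same $\lambda$, and \emph{symmetrically parabolic} if both sides are parabolic with the same $N$.
\end{definition}

\subsection{Gaps and blocks}
Let $f$ be a Markov map. For a side $\sigma$ of $a\in F$, let $x_n(\sigma)$ be the endpoint of $X_n(\sigma)$ other than $a$. Define
\[
E=F\cup\{x_n(\sigma): n\geq0,\ \sigma\text{ a side of a point of }F\}.
\]
A \emph{gap} is the closure of a component of $\Sone\setminus E$. When $x_{n+1}(\sigma)\neq x_n(\sigma)$, we denote by $D_n(\sigma)$ the closure of $X_n(\sigma)\setminus X_{n+1}(\sigma)$; see Figure \ref{figure:gaps}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (-0.5,0)--(8.7,0);
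\fill (0,0) circle (2pt) node[below=3pt] {$a$};
\foreach \x in {0.15,0.3,0.6,1.1,2,3.8,7.5} \draw (\x,-0.1)--(\x,0.1);
\draw[line width=2pt] (3.8,0)--(7.5,0);
\node[below] at (3.8,-0.1) {$x_{n+1}$};
\node[below] at (7.5,-0.1) {$x_n$};
\node[below] at (5.7,-0.1) {$D_n$};
\draw[decorate,decoration=brace] (0,0.25)--(3.75,0.25) node[midway,above] {$X_{n+1}$};
\draw[decorate,decoration=brace] (3.85,0.25)--(5.6,0.25) node[midway,above] {$X'_{n+1}$};
\end{tikzpicture}
\caption{The set $E$ on one side of a point $a\in F$.}\label{figure:gaps}
\end{figure}

\begin{lemma}\label{lemma:gaps}
The following hold for every Markov map.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The set $E$ is compact and countable. It accumulates exactly at the points of $F$, and at each of them from both sides.
\item We have $f(E)\subset E$, and each point of $E$ has an iterate in $F$.
\item All but finitely many gaps have the form $D_n(\sigma)$, and all but finitely many gaps are mapped by $f$ onto gaps.
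\end{enumerate}
\end{lemma}

\begin{proof}
By density, $x_n(\sigma)$ tends monotonically to $a$ from the side $\sigma$, which gives (i). The map $f$ sends $X_{n+1}(\sigma)$ homeomorphically onto $X_n(f\sigma)$, where $f\sigma$ is the image side. Hence $f(x_{n+1}(\sigma))=x_n(f\sigma)$. As $x_0(\sigma)\in F$, this gives (ii).

There are finitely many sides. So for large $n$ the only points of $E$ in $X_n(\sigma)$ are $a$ and the points $x_j(\sigma)$, $j\geq n$. Therefore the arcs $D_n(\sigma)$ with $n$ large are gaps, and they account for all but finitely many gaps. Since $f(D_{n+1}(\sigma))=D_n(f\sigma)$, we obtain (iii).
\end{proof}

By (i), gaps are disjoint from $F$, and each $e\in E\setminus F$ is an endpoint of two \emph{adjacent} gaps. Their union is the \emph{block} with \emph{center} $e$. An arc that contains no gap has at most one point of $E$ and no point of $F$. Consequently,
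\begin{equation}\label{eq:nogap}
\text{an arc contains no gap if and only if it lies in the interior of a block.}
\end{equation}

A block lies in some $\inter A_k$, so $f$ is injective on it. Call a block \emph{ordinary} if $f$ maps each of its two gaps onto a gap, and \emph{terminal} otherwise. The image of an ordinary block is a block. By (iii) there are only finitely many terminal blocks, so by (ii) we can fix $\ell$ such that
\begin{equation}\label{eq:ell}
\text{the center and the endpoints of every terminal block lie in }F_\ell.
\end{equation}
All these notions are preserved by conjugacies.

\section{Main extension theorem}\label{section:extension}

We now state the hypotheses of \cite{LN24a} for a covering map $f$ with Markov partition $F$. A word $w=(k_1,\dots,k_m)$ is \emph{admissible} if $\inter A_{k_{i+1}}\subset f(\inter A_{k_i})$ for $1\leq i<m$.
\begin{enumerate}[label=\normalfont(M\arabic*)]
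\item\label{M1} Every side of every point of $F$ is hyperbolic or parabolic.
\item\label{M2} Each $f|_{\inter A_k}$ extends to a homeomorphism $f_k\colon U_k\to V_k$ between open subsets of $\C$. The sets $U_k$ are pairwise disjoint, and $U_j\subset V_k$ whenever $(k,j)$ is admissible.
\end{enumerate}
We write $f$ for the extension too. For admissible words put $U_{(k,w)}=f_k^{-1}(U_w)$, recursively. Then $f^m$ maps $U_{(k_1,\dots,k_m)}$ homeomorphically onto $V_{k_m}$.
\begin{enumerate}[label=\normalfont(M\arabic*),start=3]
\item\label{M3} For some $K\geq1$, the map $f^m|_{U_w}$ is $K$-quasiconformal for every $m$ and every admissible word $w$ of length at least $m$.
\end{enumerate}

\begin{theorem}[Main extension theorem]\label{theorem:main}
Let $f,g$ be expansive covering maps of $\Sone$ with the same orientation, whose Markov partitions $F=\{a_0,\dots,a_r\}$ and $G=\{b_0,\dots,b_r\}$ satisfy \ref{M1}, \ref{M2}, and \ref{M3}. Assume that $a_k\mapsto b_k$ conjugates $f|_F$ to $g|_G$, and that each pair $(a,b)=(a_k,b_k)$ satisfies one of the following.
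\begin{enumerate}[leftmargin=7em]
\item[\textup{(H/P$\to$H/P)}] There is $\mu=\mu(a)>0$ such that, for each sign, either $a^\pm$ and $b^\pm$ are hyperbolic with $\lambda(b^\pm)=\lambda(a^\pm)^\mu$, or they are parabolic with $N(b^\pm)=N(a^\pm)/\mu$.
\item[\textup{(H$\to$P)}] The point $a$ is symmetrically hyperbolic and $b$ is symmetrically parabolic.
\end{enumerate}
Then $a_k\mapsto b_k$ extends to a homeomorphism $\widetilde h$ of $\overline\D$ that conjugates $f$ to $g$ on $\Sone$ and is a David map in $\D$. If \textup{(H$\to$P)} does not occur, then $\widetilde h$ can be chosen quasiconformal in $\D$.
\end{theorem}

If $a$ and $b$ are both symmetrically hyperbolic or both symmetrically parabolic, then a suitable $\mu$ exists. So Theorems \ref{theorem:qc} and \ref{theorem:david} are special cases.

\begin{remark}
For the David conclusion, \cite[Theorem 4.1]{LN24a} also assumes a condition (M3$^*$), which asks that certain iterates of $g$ be $(1+o(1))$-quasiconformal on the sets $U_w$. It is used for the refined distortion bound in \cite[Lemma 4.5]{LN24a}. The argument given for that bound appears to need this control on a larger set than $U_w$, which surrounds only an open arc. We use neither (M3$^*$) nor that bound.
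\end{remark}

\subsection{Elevators}
Let $f$ be a Markov map. An \emph{elevator} is a map $f^m|_Y$, where $m\geq1$ and $Y$ is a component of $f^{-(m-1)}(S)$ for some terminal block $S$. It is a homeomorphism onto $f(S)$. In particular, elevators have only finitely many different images.

\begin{lemma}[Stopping rule]\label{lemma:elevator}
Let $f$ be a Markov map.
\begin{enumerate}[label=\normalfont(\roman*)]
\item For each block $S$ there is $m\geq 1$ such that $f^{m-1}$ maps $S$, gap by gap, onto a terminal block. In particular, $f^m|_S$ is an elevator.
\item If an arc $I$ contains no gap, then there is an elevator $f^m|_Y$ such that $I\subset Y$ and $f^m(I)$ contains a gap.
\end{enumerate}
\end{lemma}

\begin{proof}
The center of $S$ eventually lands in $F$, which contains no center. So the iterates of $S$ cannot all be ordinary blocks, and (i) follows.

For (ii), some iterate of $I$ contains a neighborhood of a point of $F$, and hence a gap. Let $m\geq1$ be least such that $f^m(I)$ contains a gap. By \eqref{eq:nogap}, $f^{m-1}(I)$ lies in the interior of a block $S$. If $S$ were ordinary, then $f^m(I)$ would lie in the interior of the block $f(S)$, contrary to \eqref{eq:nogap}. So $S$ is terminal, and we let $Y$ be the component of $f^{-(m-1)}(S)$ that contains $I$.
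\end{proof}

We say that $f$ is \emph{$p$-tame} if there is $C$ such that every elevator has distortion $(C,p)$, and \emph{tame} if it is $p$-tame for some $p$. Conditions \ref{M2} and \ref{M3} are needed only for the next lemma.

\begin{lemma}\label{lemma:tame}
A Markov map that satisfies \ref{M2} and \ref{M3} is tame.
\end{lemma}

\begin{proof}
Let $f^m|_Y$ be an elevator, with $f^{m-1}(Y)=S\subset\inter A_j$. Since $F$ is invariant, each of $Y,f(Y),\dots,f^{m-1}(Y)$ misses $F$ and so lies in some $\inter A_k$. These indices form an admissible word $w$ of length $m$ that ends in $j$, and $Y\subset U_w$. By \ref{M3}, the inverse of $f^m\colon U_w\to V_j$ is a $K$-quasiconformal embedding of $V_j$. It maps the arc $f(S)$ onto $Y$. Now apply Theorem \ref{theorem:koebe} to the finitely many pairs $(V_j,f(S))$.
\end{proof}

\begin{lemma}[Geometry of gaps]\label{lemma:geometry}
Let $f$ be tame.
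\begin{enumerate}[label=\normalfont(\roman*)]
\item Adjacent gaps have comparable lengths.
\item If $D_n(\sigma)$ is a gap, then $|D_n(\sigma)|\simeq|X'_{n+1}(\sigma)|$.
\item Let $h$ be a conjugacy from $f$ to a tame map $g$, and let $\varepsilon>0$. If $J$ is a subarc of a gap $D$ with $|J|\geq\varepsilon|D|$, then $|h(J)|\gtrsim|h(D)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a gap in a block $S$, and let $f^m|_S$ be the elevator of Lemma \ref{lemma:elevator}(i). The arc $f^m(D)$ belongs to a finite family, so $|f^m(D)|\simeq1$. By \eqref{eq:distortion}, $|D|\gtrsim|S|$, which proves (i).

Suppose that $D=D_n(\sigma)$. Since $x_n(\sigma)\in F_{n+1}$, we have $X'_{n+1}(\sigma)\subset D$. The endpoint $x_{n+1}(\sigma)$ of $D$ is not in $F_n$, but by \eqref{eq:ell} it lies in $F_{m+\ell}$. Hence $n+1\leq m+\ell$, and $f^m(X'_{n+1}(\sigma))$ is an arc with both endpoints in $F_\ell$. Its length is therefore bounded below, and \eqref{eq:distortion} gives (ii).

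In (iii), \eqref{eq:distortion} gives $|f^m(J)|\gtrsim1$. By the uniform continuity of $h^{-1}$, the arc $g^m(h(J))=h(f^m(J))$ also has length $\gtrsim1$. Now apply \eqref{eq:distortion} to the elevator $g^m|_{h(S)}$.
\end{proof}

\subsection{Comparison with the interpolant}
Let $h$ be a conjugacy between Markov maps $f$ and $g$. Its \emph{interpolant} is the homeomorphism $\phi$ of $\Sone$ that agrees with $h$ on $E$ and maps each gap $D$ linearly onto $h(D)$.

\begin{proposition}\label{prop:transfer}
Suppose that $f$ is $p$-tame and $g$ is $q$-tame. If $\phi$ has order $\kappa$, then $h$ has order $q\kappa$.
\end{proposition}

\begin{proof}
Fix $\varepsilon\in(0,1)$, and let $J\subset I$ be arcs with $|J|\geq\varepsilon|I|$.

\smallskip\noindent
\textbf{Case 1:} $I$ contains a gap. By \eqref{eq:nogap}, every gap $D$ that meets $I$ is equal or adjacent to a gap $D'\subset I$. Lemma \ref{lemma:geometry}(i), for $f$ and for $g$, gives
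\begin{equation}\label{eq:meet}
|D|\lesssim|I|\quad\text{and}\quad|h(D)|\lesssim|h(D')|=|\phi(D')|\leq|\phi(I)|.
\end{equation}
The arc $h(I)$ is covered by $\phi(I)$ and the images of at most two such gaps, one at each end of $I$. Hence $|h(I)|\lesssim|\phi(I)|$.

If $J$ meets $E$, cut it at its first and last points of $E$. In any case, $J$ consists of at most three arcs, each of which has both endpoints in $E$ or lies in a gap. Let $J_0$ be the longest, so that $|J_0|\geq\varepsilon|I|/3$. If its endpoints are in $E$, then $h(J_0)=\phi(J_0)$. If it lies in a gap $D$, then $|J_0|\gtrsim|D|$ by \eqref{eq:meet}, and Lemma \ref{lemma:geometry}(iii) gives $|h(J_0)|\gtrsim|h(D)|\geq|\phi(J_0)|$. Since $\phi$ has order $\kappa$, in both situations
\begin{equation}\label{eq:case1}
|h(I)|\lesssim|\phi(I)|\lesssim L(|I|)^\kappa|\phi(J_0)|\lesssim L(|I|)^\kappa|h(J)|.
\end{equation}

\smallskip\noindent
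\textbf{Case 2:} $I$ contains no gap. Take the elevator $f^m|_Y$ of Lemma \ref{lemma:elevator}(ii), and put $I'=f^m(I)$ and $J'=f^m(J)$. By \eqref{eq:distortion},
\[
|J'|\gtrsim|I'|\quad\text{and}\quad |I'|\gtrsim\left(\frac{|I|}{|Y|}\right)^p|f^m(Y)|\gtrsim|I|^p.
\]
The first inequality lets us apply \eqref{eq:case1} to $J'\subset I'$, with a smaller $\varepsilon$. The second gives $L(|I'|)\lesssim L(|I|)$. The elevator $g^m|_{h(Y)}$ maps $h(I)$ and $h(J)$ onto $h(I')$ and $h(J')$. Therefore
\[
\frac{|h(I)|}{|h(J)|}\lesssim\left(\frac{|h(I')|}{|h(J')|}\right)^{q}\lesssim L(|I|)^{q\kappa}.\qedhere
\]
\end{proof}

\subsection{Slopes of the interpolant}
This is the only place where the endpoint types are used.

\begin{lemma}\label{lemma:slope}
Under the hypotheses of Theorem \ref{theorem:main}, let $h$ be the conjugacy of Lemma \ref{lemma:conjugacy}. Its interpolant $\phi$ has order $1$. If \textup{(H$\to$P)} does not occur, then $\phi$ has order $0$.
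\end{lemma}

\begin{proof}
Both maps are tame by Lemma \ref{lemma:tame}. Let $\sigma$ be a side of $a\in F$, and let $D=D_n(\sigma)$ be a gap with $n$ large. The distance $x$ from $a$ to any point of $D$ lies between $|X_{n+1}(\sigma)|$ and $|X_n(\sigma)|$. Lemma \ref{lemma:geometry}(ii), for $f$ and for $g$, gives the slope $|h(D)|/|D|$ of $\phi$ on $D$ up to bounded factors. Write $\lambda$ or $N$ for the parameter of $\sigma$, and in the last line put $\beta=1/N(h(a)^\pm)$:
\[
\begin{array}{lll}
\text{H$\to$H:}& x\simeq\lambda^{-n},& \text{slope}\simeq\lambda^{-\mu n}/\lambda^{-n}\simeq x^{\mu-1},\\[3pt]
\text{P$\to$P:}& x\simeq n^{-1/N},& \text{slope}\simeq n^{-1-\mu/N}/n^{-1-1/N}\simeq x^{\mu-1},\\[3pt]
\text{H$\to$P:}& x\simeq\lambda^{-n},& \text{slope}\simeq n^{-1-\beta}/\lambda^{-n}\simeq x^{-1}L(x)^{-1-\beta}.
\end{array}
\]
Let $\rho_a(x)$ be the function at the end of the relevant line. By hypothesis it is the same for both sides of $a$. Note that $\rho_a(x)\simeq\rho_a(y)$ whenever $x\simeq y$. Outside a fixed neighborhood of $F$ there are finitely many gaps, so there the slope is comparable to $1$. As $h(E)$ is countable, the length of $\phi(I)$ is the integral of the slope over $I$.

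Let $J\subset I$ be arcs with $|I|=t$ and $|J|\geq\varepsilon t$. By the uniform continuity of $\phi^{-1}$, it suffices to check \eqref{eq:order} for small $t$. If $\dist(I,F)\geq t$, then the slope varies by a bounded factor on $I$, so $|\phi(I)|\lesssim|\phi(J)|$. Otherwise $I$ lies within distance $2t$ of some $a\in F$. At least half of $J$ is at distance at least $\varepsilon t/4$ from $a$, so $|\phi(J)|\gtrsim t\rho_a(t)$. On the other hand,
\[
|\phi(I)|\lesssim\int_0^{2t}\rho_a(x)\,dx=
\begin{cases}
(2t)^\mu/\mu\simeq t\rho_a(t)&\text{under (H/P$\to$H/P)},\\
L(2t)^{-\beta}/\beta\simeq L(t)\,t\rho_a(t)&\text{under (H$\to$P)}.
\end{cases}
\]
This proves both claims.
\end{proof}

\subsection{The linear model and proof of Theorem \ref{theorem:main}}
The last two results already give the quasiconformal case. In the David case they give order $q$, and we need order $1$. The next lemma reduces matters to $q=1$. In it, $E$, $\ell$, gaps, and blocks are those of $g$.

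\begin{lemma}[Linear model]\label{lemma:model}
Let $g$ be a tame Markov map. Let $\hat g$ agree with $g$ on $E$ and map each gap $D$ linearly onto $g(D)$. Then $\hat g$ is a $1$-tame Markov map with partition $G$, and there is a conjugacy $\psi$ from $\hat g$ to $g$ that fixes every point of $E$.
\end{lemma}

\begin{proof}
The map $\hat g$ is $g$ precomposed with a homeomorphism that fixes $E$ pointwise and preserves each gap. So it is a covering map with the orientation of $g$, and $G$ is a Markov partition for it.

\smallskip\noindent
\textbf{Density.} Suppose that no $\hat g$-iterate of some arc $J$ meets $G$. By Lemma \ref{lemma:gaps}(ii), no iterate meets $E$. So $\hat g^n(J)$ lies in a gap $Q_n$, and $Q_{n+1}\subset g(Q_n)$. By linearity, the ratios $\theta_n=|\hat g^n(J)|/|Q_n|\leq1$ satisfy
\[
\theta_{n+1}/\theta_n=|g(Q_n)|/|Q_{n+1}|\geq1.
\]
Only finitely many gaps are not mapped onto gaps, and the image of each of these contains at least two gaps. So when $Q_n$ is one of them, $\theta_{n+1}/\theta_n$ is at least a fixed number greater than $1$. This happens for infinitely many $n$, because the endpoints of every gap eventually land in $G$, which meets no gap. Thus $\theta_n\to\infty$, a contradiction. Hence $\hat g$ is a Markov map.

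\smallskip\noindent
\textbf{Conjugacy.} Lemma \ref{lemma:conjugacy} gives a conjugacy $\psi$ from $\hat g$ to $g$ that fixes $G$ pointwise. If $e\in E\setminus G$ and $\psi$ fixes $g(e)$, then $g(\psi(e))=\psi(\hat g(e))=g(e)$. Since $e$ and $\psi(e)$ lie in the same $\inter B_k$, it follows that $\psi(e)=e$. By Lemma \ref{lemma:gaps}(ii) and induction, $\psi$ fixes $E$ pointwise. In particular, $\hat g$ and $g$ have the same gaps and the same terminal blocks.

\smallskip\noindent
\textbf{Tameness.} Let $\hat g^m|_Y$ be an elevator, with $\hat g^{m-1}(Y)=S$. Let $Y_1,Y_2\subset Y$ be the arcs that correspond to the two gaps of $S$, and let $y$ be their common endpoint. Since $E$ is invariant, the interior of $\hat g^i(Y_\nu)$ misses $E$ for $i<m$ and $\nu=1,2$. So $\hat g^m$ maps $Y_\nu$ linearly onto an arc from a finite family. It suffices to show that $|Y_1|\simeq|Y_2|$, for then the two slopes are comparable and $\hat g^m|_Y$ has distortion $(C,1)$ with $C$ uniform.

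Until the orbit of $y$ enters $E$, the iterates of $\hat g$ are linear on all of $Y$, so they preserve the ratio $|Y_1|/|Y_2|$. We may therefore assume that $y\in E$. Then $Y_\nu\subset Q_\nu$, where $Q_1,Q_2$ now denote the two gaps at $y$. Let $k\leq m-1$ be the first time at which $\hat g^k(y)$ is the center of a terminal block. The earlier blocks are ordinary, so $\hat g^k$ is linear on each $Q_\nu$. By \eqref{eq:ell}, $\hat g^k(y)\in G_\ell$, while $\hat g^{m-1}(y)\notin G$. Hence $m-1-k<\ell$, and so $\hat g^k(Y_\nu)$ belongs to a fixed finite family of arcs. Consequently
\[
1\geq\frac{|Y_\nu|}{|Q_\nu|}=\frac{|\hat g^k(Y_\nu)|}{|\hat g^k(Q_\nu)|}\gtrsim1.
\]
Finally, $|Q_1|\simeq|Q_2|$ by Lemma \ref{lemma:geometry}(i) for $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $h$ be the conjugacy of Lemma \ref{lemma:conjugacy} and $\phi$ its interpolant. The maps $f$ and $g$ are tame by Lemma \ref{lemma:tame}.

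If (H$\to$P) does not occur, then $\phi$ has order $0$ by Lemma \ref{lemma:slope}. By Proposition \ref{prop:transfer} so does $h$, and Theorem \ref{theorem:criteria} gives a quasiconformal extension.

In general, take $\hat g$ and $\psi$ from Lemma \ref{lemma:model}. The interpolant of $\psi$ is the identity. So $\psi$ has order $0$ by Proposition \ref{prop:transfer}, and it has a quasiconformal extension $\Psi$. The map $\psi^{-1}\circ h$ conjugates $f$ to $\hat g$, and its interpolant is $\phi$, which has order $1$ by Lemma \ref{lemma:slope}. Since $\hat g$ is $1$-tame, Proposition \ref{prop:transfer} shows that $\psi^{-1}\circ h$ has order $1$. By Theorem \ref{theorem:criteria} it has a David extension $H$. Then $\widetilde h=\Psi\circ H$ is a homeomorphism of $\overline\D$ that extends $h$ and is a David map in $\D$.
\end{proof}

\end{document}
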